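\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd,fullpage}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PAV}{\mathcal{A}_R^p}
\newcommand{\Fh}{\mathbf{F}_h}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\area}{area}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Galois conjugates of polarized products of elliptic curves\\
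with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be an imaginary quadratic order. A polarized abelian variety which is a
product of elliptic curves with complex multiplication (CM) by $R$ is determined
by a hermitian $R$-lattice. For $R$ maximal, Narbonne computed the lattices of
its Galois conjugates. We give a short proof of his result, valid for every
order, by reading the values of the hermitian form as degrees of line bundles on
one elliptic curve. We then recover the class number bounds for such varieties
of dimension $2$ and $3$ with field of moduli $\QQ$.
\end{abstract}

\section*{Introduction}

Let $A$ be a product of elliptic curves over $\Qbar$ with CM by the ring of
integers $R$ of an imaginary quadratic field $K$, and let $a$ be any
polarization on $A$. The periods of $A$ form an $R$-module $L$, and $a$ gives it
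a hermitian form $H$. This construction is transcendental, so its behavior under
$\Gal(\Qbar/\QQ)$ is not apparent. The main results of
\cite[Theorems 3 and 4]{Nar} describe it. Complex conjugation replaces $(L,H)$
by $(\overline L,\overline H)$, and an automorphism $\sigma$ fixing $K$ replaces
it by $(\fa L,\frac1{N(\fa)}H)$, where $\fa$ is an ideal depending only on
$\sigma$. These two results underlie the enumeration in \cite{Nar} of the curves
of genus $2$ and $3$ with such a Jacobian and with field of moduli $\QQ$. The
second was recently used in \cite{LR} to study refined Humbert invariants.

Principal polarizations on a square $E^2$ had been treated earlier by G\'elin,
Howe and Ritzenthaler \cite[Section 3.3]{GHR}, using matrices. The proof of the
general case in \cite{Nar} goes through four lemmas and seven propositions. It
uniformizes each factor by Weierstrass functions, proves that the analytic
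representations of isogenies are then algebraic and Galois equivariant, makes
the choices on the different factors compatible, and diagonalizes the
polarization on an isogenous power $E^g$. One could also start from the main
theorem of complex multiplication \cite{Mil}, or from Serre's tensor
construction together with the description of its duals and polarizations
\cite{Ami}, but each of these is a substantial input.

In this note we prove both results with none of these tools. If $E=\CC/R$ and
$\M$ is a line bundle defining $a$, then a vector $v\in L$ is a homomorphism
$f\colon E\to A$, and $H(v,v)$ is the degree of $f^*\M$. Conjugation preserves
homomorphisms and degrees, and it changes $E$ into some $\CC/\fa$. This is the
whole argument. Since it never decomposes $A$, it also applies to products of
curves with CM by different orders of $K$, an extension which is left open in
the introduction of \cite{Nar}.

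Describing $A$ by a module of homomorphisms is not a new idea. It appears in
Serre's appendix to \cite{Lau} and in \cite{Kan,JKP,KNRR}, and the hermitian
module $\Hom(E,A)$ is a basic object in the work of Kudla and Rapoport
\cite[Section 2.2]{KR}. Our Lemma~\ref{hom} is an elementary instance of this
point of view. Our contribution is to observe that it yields the Galois action
directly.

Section~\ref{s1} lists the textbook facts that we use. In Section~\ref{s2} we
recall, with its proof, the correspondence with hermitian lattices.
Section~\ref{s3} contains the main results, Theorems~\ref{conj} and
\ref{twist}. In Section~\ref{s4} we deduce the criterion for having field of
moduli $\QQ$, and the class number bounds proved by Fit\'e and Guitart in
\cite[Appendix A]{Nar}. We do not repeat the computer enumeration that produces
the tables of \cite{Nar}.

\section{Complex abelian varieties and their conjugates}\label{s1}

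\subsection{Periods and line bundles}

For a complex abelian variety $A$, we write $V_A$ for the tangent space at the
origin and $L_A\subset V_A$ for the kernel of the exponential map, so that
$A(\CC)=V_A/L_A$. For a lattice $\Lambda\subset\CC$, we write $E_\Lambda$ for
the elliptic curve $\CC/\Lambda$. Hermitian forms are linear in the first
variable, and $a_\M$ is the polarization defined by an ample line bundle $\M$.
The following facts can be found in \cite[Chapters 1--4]{BL}.
\begin{itemize}
\item[(T1)] The differential $f\mapsto df$ identifies $\Hom(A,B)$ with the set
of $\CC$-linear maps $V_A\to V_B$ sending $L_A$ into $L_B$.
\item[(T2)] The first Chern class of a line bundle $\M$ on $A$ is given by a
hermitian form $h$ on $V_A$ with $\im h(L_A,L_A)\subset\ZZ$, compatibly with
pullback by homomorphisms. The map $a_\M\mapsto h$ is a bijection from the
polarizations onto the positive definite forms of this kind. A complex torus
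carrying such a positive definite form is an abelian variety.
\item[(T3)] A line bundle on $E_\Lambda$ with form $(z,w)\mapsto tz\overline w$
has degree $t\cdot\area(\CC/\Lambda)$. Indeed, its degree is the value
$\im(t\lambda_2\overline{\lambda_1})$ of its Chern class, for a positively
oriented basis $(\lambda_1,\lambda_2)$ of $\Lambda$.
\end{itemize}

\subsection{Conjugation}

Let $\sigma$ be a field automorphism of $\CC$. Applying $\sigma$ to coefficients
transforms varieties, morphisms and line bundles $A,f,\M$ into
$A^\sigma,f^\sigma,\M^\sigma$. This operation has the following formal
properties, for arbitrary abelian varieties.
\begin{itemize}
\item[(C1)] The map $f\mapsto f^\sigma$ is a bijection
$\Hom(A,B)\to\Hom(A^\sigma,B^\sigma)$. Its inverse is given by $\sigma^{-1}$.
\item[(C2)] Applying $\sigma$ to the coordinates of Zariski tangent vectors
gives an additive bijection $V_A\to V_{A^\sigma}$, $v\mapsto v^\sigma$, with
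$(zv)^\sigma=\sigma(z)v^\sigma$ for $z\in\CC$. We have
$d(f^\sigma)(v^\sigma)=(df(v))^\sigma$, because $\sigma$ commutes with the
differentiation of rational functions.
\item[(C3)] We have $(a_\M)^\sigma=a_{\M^\sigma}$ and
$(f^*\M)^\sigma=(f^\sigma)^*\M^\sigma$. On a curve, conjugation preserves the
degree of a line bundle, because it sends a divisor $\sum n_PP$ to
$\sum n_PP^\sigma$.
\end{itemize}

\section{CM abelian varieties and hermitian $R$-lattices}\label{s2}

From now on $R=\ZZ[\omega]$ is any order in an imaginary quadratic field
$K\subset\CC$, and $\alpha_R=\im\omega>0$. By an \emph{ideal} we mean an
invertible fractional ideal of $R$, and $\Cl(R)$ is the group of ideal classes.
Since $\area(\CC/R)=\alpha_R$, the norm of an ideal satisfies
\begin{equation}\label{area}
\area(\CC/\fa)=\alpha_RN(\fa).
\end{equation}

A \emph{hermitian $R$-lattice} $(L,H)$ is a finitely generated torsion-free
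$R$-module $L$ with a positive definite $K$-valued hermitian form $H$ on
$KL=L\otimes_\ZZ\QQ$. It is \emph{integral} if $H(L,L)\subset R$. Morphisms are
the $R$-linear maps preserving the forms. Recall that $H$ is determined by the
values $H(v,v)$: they give $2\re H(v,w)=H(v+w,v+w)-H(v,v)-H(w,w)$, and replacing
$v$ by $\omega v$ gives $\re(\omega H(v,w))$.

Let $\PAV$ be the category of polarized complex abelian varieties $(A,a)$ such
that $RL_A\subset L_A$. Its morphisms $(A,a)\to(B,b)$ are the homomorphisms
which pull $b$ back to $a$. A product of curves with CM by orders
$R_1,\dots,R_g$ of $K$, with any polarization, lies in $\PAV$ for
$R=\bigcap R_i$. If $R$ is maximal, every $R$-lattice is a direct sum of ideals.
In that case $\PAV$ consists exactly of the pairs $(A,a)$ with $A$ isomorphic to
a product of elliptic curves with CM by $R$, as in \cite{Nar}.

For $(A,a)\in\PAV$, with $h$ the form of $a$, we put
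\[
\Fh(A,a)=(L_A,\alpha_Rh).
\]
The next statement and its proof follow \cite[Section 2]{Nar}; for arbitrary
orders it is due to \cite[Th\'eor\`eme 2.2.33]{NarT}.

\begin{theo}\label{equiv}
The functor $\Fh$ is an equivalence from $\PAV$ to the category of integral
hermitian $R$-lattices.
\end{theo}
\begin{proof}
Since $R\otimes_\ZZ\RR=\CC$, an $R$-lattice $L$ is a lattice in the complex
vector space $L\otimes_\ZZ\RR=L\otimes_R\CC$, which is $V_A$ when $L=L_A$.
Both $R$-linear maps and positive definite hermitian forms extend uniquely to
this space. If $z=x+y\omega$ with $x,y\in\RR$, then $\im z=\alpha_Ry$ and
$\im(\overline\omega z)=-\alpha_Rx$. Take $z=\alpha_Rh(v,w)$ with $v,w\in L$.
As $\overline\omega L\subset L$, we see that $\im h(L,L)\subset\ZZ$ if and only
if $\alpha_Rh(L,L)\subset R$. We conclude by (T1) and (T2).
\end{proof}

\section{The Galois action}\label{s3}

Given $(L,H)$, choose a $K$-basis of $KL$ and let $v\mapsto\overline v$ be the
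conjugation of coordinates. We denote by $\overline L$ the image of $L$, and we
set $\overline H(\overline v,\overline w)=\overline{H(v,w)}$.

\begin{theo}[Complex conjugation]\label{conj}
If $(A,a)\in\PAV$ has hermitian lattice $(L,H)$, then its complex conjugate
satisfies
\[
\Fh(\overline A,\overline a)\simeq(\overline L,\overline H).
\]
\end{theo}

\begin{theo}[Automorphisms fixing $K$]\label{twist}
Let $\sigma\in\Aut(\CC/K)$ and let $\fa$ be an ideal such that
$E_R^\sigma\simeq E_\fa$. If $(A,a)\in\PAV$ has hermitian lattice $(L,H)$, then
\[
\Fh(A^\sigma,a^\sigma)\simeq\Bigl(\fa L,\frac1{N(\fa)}H\Bigr).
\]
\end{theo}

Lemma~\ref{stable} below shows that the left-hand sides are defined and that
$\fa$ exists. For $R$ maximal these statements give
\cite[Theorems 3 and 4]{Nar}, which are phrased over $\Qbar$. Indeed, an
automorphism of $\Qbar$ extends to $\CC$, and conjugation commutes with base
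change. Moreover, the class $F(\sigma)=[\fb]$ used there is defined by
$E_\Lambda^\sigma\simeq E_{\fb^{-1}\Lambda}$, so the hypothesis
$F(\sigma)=[\fa]^{-1}$ made there amounts to $E_R^\sigma\simeq E_\fa$.

\subsection{Homomorphisms from a CM elliptic curve}

\begin{lem}\label{stable}
Every $\sigma\in\Aut(\CC)$ preserves $\PAV$, and $E_R^\sigma\simeq E_\fa$ for
some ideal $\fa$.
\end{lem}
\begin{proof}
Put $O(A)=\{r\in\CC\mid rL_A\subset L_A\}$. If $r\in O(A)$, then
$df=r\cdot\mathrm{id}$ for an endomorphism $f$ by (T1), and
$d(f^\sigma)=\sigma(r)\cdot\mathrm{id}$ by (C2). Using also $\sigma^{-1}$, we
get $O(A^\sigma)=\sigma(O(A))$. Since $\sigma(R)=R$, the first claim follows,
and $O(E_R^\sigma)=R$. Finally, a lattice in $\CC$ with multiplier ring $R$,
once scaled to contain $1$, is a fractional $R$-ideal. It is invertible by
\cite[Proposition 7.4]{Cox}; this is automatic if $R$ is maximal.
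\end{proof}

\begin{lem}\label{hom}
Let $(A,a_\M)\in\PAV$ have hermitian lattice $(L,H)$. Let $E$ be an elliptic
curve with $L_E=\fa e$, for an ideal $\fa$ and a vector $e\in V_E$. Then
$f\mapsto v=df(e)$ is a bijection $\Hom(E,A)\to\fa^{-1}L$, and
\[
\deg f^*\M=N(\fa)H(v,v).
\]
\end{lem}
\begin{proof}
A linear map $V_E\to V_A$ is given by the image $v$ of $e$. By (T1) it comes
from a homomorphism if and only if $\fa v\subset L$, that is, $v\in\fa^{-1}L$.
Use the basis $e$ to identify $E$ with $\CC/\fa$, and let $h$ be the form of
$\M$. By (T2) the form of $f^*\M$ is $(z,w)\mapsto h(v,v)z\overline w$. By (T3)
and \eqref{area} its degree is $h(v,v)\alpha_RN(\fa)=N(\fa)H(v,v)$.
\end{proof}

\subsection{Proof of Theorems~\ref{conj} and \ref{twist}}

Let $\sigma\in\Aut(\CC)$, let $E=E_R$, and let $\fa$ be any ideal with
$E^\sigma\simeq E_\fa$. Write $a=a_\M$ and $\Fh(A^\sigma,a^\sigma)=(L',H')$.
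Choose tangent vectors $e$ and $e'$ such that $L_E=Re$ and
$L_{E^\sigma}=\fa e'$. Since $V_{E^\sigma}$ is a line, $e'=ce^\sigma$ for some
$c\in\CC^\times$. Consider the $\sigma$-semilinear bijection
\[
\theta\colon V_A\longrightarrow V_{A^\sigma},\qquad v\longmapsto cv^\sigma.
\]
By (C2) we have $\theta(df(e))=d(f^\sigma)(e')$ for every $f\in\Hom(E,A)$. In
other words, there is a commutative square
\[
\begin{CD}
\Hom(E,A) @>{f\mapsto f^\sigma}>> \Hom(E^\sigma,A^\sigma)\\
@V{f\mapsto df(e)}VV @VV{f'\mapsto df'(e')}V\\
L @>{\theta}>> \fa^{-1}L'.
\end{CD}
\]
The top arrow is bijective by (C1) and the vertical arrows are bijective by
Lemma~\ref{hom}, so the bottom arrow is bijective. By (C3) we have
$\deg f^*\M=\deg(f^\sigma)^*\M^\sigma$, and Lemma~\ref{hom} computes both
degrees. Hence
\begin{equation}\label{key}
\theta(L)=\fa^{-1}L'\qquad\text{and}\qquad
H(v,v)=N(\fa)H'(\theta v,\theta v).
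\end{equation}
The second equality holds for $v\in L$, and so for $v\in KL=\QQ L$ by scaling.

If $\sigma$ fixes $K$, then $\theta$ is $K$-linear. By \eqref{key} it maps
$\fa L$ onto $L'$, and it pulls $H'$ back to a hermitian form which agrees with
$\frac1{N(\fa)}H$ on the diagonal, hence everywhere. This proves
Theorem~\ref{twist}.

If $\sigma$ is complex conjugation, we may take $\fa=R$, because $\overline R=R$
and so $E_R$ has a real Weierstrass equation. The map
$\overline v\mapsto\theta v$ is then $K$-linear. By \eqref{key} it maps
$\overline L$ onto $L'$, and
$H'(\theta v,\theta v)=H(v,v)=\overline H(\overline v,\overline v)$. This proves
Theorem~\ref{conj}.\qed

\begin{rem}
The constant $c$ does not depend on $A$, so by (C2) the maps $\theta$ are
compatible with all homomorphisms. This replaces the normalization of each
factor by Weierstrass functions. Note also that the classical fact that $\sigma$
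acts through the same ideal class on all elliptic curves with CM by $R$ was not
used. It is the case of dimension $1$ of Theorem~\ref{twist}.
\end{rem}

\section{Application to varieties with field of moduli $\QQ$}\label{s4}

Let $(A,a)$ be a polarized abelian variety of dimension $g\geq1$ over $\Qbar$
whose base change to $\CC$ lies in $\PAV$, with hermitian lattice $(L,H)$. It
has \emph{field of moduli $\QQ$} if it is isomorphic to each of its Galois
conjugates over $\Qbar$, or equivalently over $\CC$. The following is the test
applied in \cite[Algorithm 1]{Nar}, now for any order.

\begin{coro}\label{crit}
The variety $(A,a)$ has field of moduli $\QQ$ if and only if $(L,H)$ is
isometric to $(\overline L,\overline H)$ and to $(\fa L,\frac1{N(\fa)}H)$ for
every ideal $\fa$.
\end{coro}
\begin{proof}
The number $j(E_R)$ has degree $\#\Cl(R)$ over $K$ \cite[Theorem 11.1]{Cox}. With
Lemma~\ref{stable}, this shows that every $E_\fa$ is a conjugate of $E_R$ over
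$K$. Since $\Gal(\Qbar/\QQ)$ is generated by $\Gal(\Qbar/K)$ and complex
conjugation, the result follows from Theorems~\ref{equiv}, \ref{conj} and
\ref{twist}.
\end{proof}

The assertion on the exponent in the next statement is in
\cite[Proposition 9]{Nar}. The two bounds are due to Fit\'e and Guitart
\cite[Appendix A]{Nar} for indecomposable principal polarizations. They descend
a curve to a quadratic field and apply the results of \cite{FG} on the Galois
group of the endomorphism field. We also argue with a finite group, but we
obtain it directly from the lattice.

\begin{prop}
Suppose that $R$ is maximal and that $(A,a)$ has field of moduli $\QQ$. Then
$\Cl(R)$ has exponent dividing $g$ and is a quotient of a finite subgroup of
$\PGL_g(K)$. Its order divides $4$ if $g=2$, and divides $3$ if $g=3$.
\end{prop}
\begin{proof}
Let $U$ be the group of those $u\in\GL(KL)$ for which there is an ideal $\fa$
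with $uL=\fa L$ and $H(uv,uw)=N(\fa)H(v,w)$ for all $v,w$. It contains
$K^\times$. Taking top exterior powers gives $\fa^g=\det(u)R$, so $u$ determines
$\fa$ and $[\fa]^g=1$. The map $u\mapsto[\fa]$ is a homomorphism from
$G=U/K^\times\subset\PGL_g(K)$ to $\Cl(R)$, and it is surjective by
Corollary~\ref{crit}. Its kernel is the image of $\Aut(L,H)$, which is finite
because $H$ is definite. Hence $G$ is finite, and the first assertion follows.

If $g=2$, then $G$ is a finite subgroup of $\PGL_2(\CC)$, so it is cyclic,
dihedral, $A_4$, $S_4$ or $A_5$. Each of these is generated by two elements, so
$\Cl(R)$ is a quotient of $(\ZZ/2\ZZ)^2$.

If $g=3$, we use Minkowski's method of reduction modulo a prime. We may assume
$K\neq\QQ(\sqrt{-3})$, as that field has class number $1$. Then
$K\cap\QQ(\zeta_9)=\QQ$, so by Chebotarev's theorem infinitely many primes
$p\equiv2\pmod 9$ split in $K$. Fix matrices representing the elements of $G$.
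For such a $p$ large enough, they are integral and invertible at a prime above
$p$, and the non-scalar ones have non-scalar reduction. Thus $G$ embeds in
$\PGL_3(\mathbb F_p)$, whose order $p^3(p^2-1)(p^3-1)\equiv 6\pmod 9$ is not
divisible by $9$. As $\Cl(R)$ is a $3$-group, its order is $1$ or $3$.
\end{proof}

\begin{thebibliography}{KNRR22}

\bibitem[AK15]{Ami} Z. Amir-Khosravi, \emph{Serre's tensor construction and
moduli of abelian schemes}, arXiv:1507.07607.

\bibitem[BL04]{BL} C. Birkenhake and H. Lange, \emph{Complex abelian varieties},
2nd ed., Springer, 2004.

\bibitem[Cox13]{Cox} D. A. Cox, \emph{Primes of the form $x^2+ny^2$}, 2nd ed.,
Wiley, 2013.

\bibitem[FG18]{FG} F. Fit\'e and X. Guitart, \emph{Fields of definition of
elliptic $k$-curves and the realizability of all genus 2 Sato--Tate groups over
a number field}, Trans. Amer. Math. Soc. 370 (2018); arXiv:1511.02322.

\bibitem[GHR19]{GHR} A. G\'elin, E. W. Howe and C. Ritzenthaler,
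\emph{Principally polarized squares of elliptic curves with field of moduli
equal to $\QQ$}, ANTS XIII, Open Book Series 2 (2019), 257--274.

\bibitem[JKP+18]{JKP} B. W. Jordan, A. G. Keeton, B. Poonen, E. M. Rains,
N. Shepherd-Barron and J. T. Tate, \emph{Abelian varieties isogenous to a power
of an elliptic curve}, Compos. Math. 154 (2018), 934--959.

\bibitem[Kan11]{Kan} E. Kani, \emph{Products of CM elliptic curves}, Collect.
Math. 62 (2011), 297--339.

\bibitem[KNRR22]{KNRR} M. Kirschmer, F. Narbonne, C. Ritzenthaler and D. Robert,
\emph{Spanning the isogeny class of a power of an elliptic curve}, Math. Comp.
91 (2022); arXiv:2004.08315.

\bibitem[KR14]{KR} S. Kudla and M. Rapoport, \emph{Special cycles on unitary
Shimura varieties II: global theory}, J. reine angew. Math. 697 (2014);
arXiv:0912.3758.

\bibitem[Lau02]{Lau} K. Lauter, \emph{The maximum or minimum number of rational
points on genus three curves over finite fields}, with an appendix by J.-P.
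Serre, Compos. Math. 134 (2002), 87--111.

\bibitem[LR26]{LR} E. Lorenzo Garc\'ia and C. Ritzenthaler, \emph{Refined
Humbert invariants and subvarieties of $\mathcal A_2(\CC)$: the rank 3 case},
arXiv:2607.03173.

\bibitem[Mil07]{Mil} J. S. Milne, \emph{The fundamental theorem of complex
multiplication}, 2007, available at jmilne.org.

\bibitem[Nar22a]{Nar} F. Narbonne, \emph{Polarized products of elliptic curves
with complex multiplication and field of moduli $\QQ$}, with an appendix by
F. Fit\'e and X. Guitart, arXiv:2203.11982.

\bibitem[Nar22b]{NarT} F. Narbonne, PhD thesis, Rennes, 2022 (as cited in
\cite{Nar}).

\end{thebibliography}
\end{document}
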